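\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\iX}{\int_X}
\newcommand{\dn}{\partial_\nu}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}~~}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Penrose-Fife model with dynamic boundary conditions:\\
finite energy solutions and sharp temperature bounds}
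\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional nonconserved Penrose-Fife system with dynamic boundary conditions for both unknowns. We prove existence and uniqueness for every initial datum of finite energy, with no compatibility condition between the bulk and surface potentials and no restriction on the mean of the heat source. A solution can cease to exist only by running out of heat. We then show that the temperature becomes bounded instantly if it starts in the critical space $L^3$, and that no smaller exponent suffices. For an isolated system with coercive energy, the temperature is eventually bounded if and only if its initial Green potential is bounded. This covers data in $L^q$ for $q>3/2$, which is again optimal.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K61, 35K67, 35B65, 35B40, 80A22.

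\section{Introduction}

This paper is concerned with a phase transition model of Penrose-Fife type \cite{PF} in a bounded domain $\Omega\subset\RR^3$, whose boundary $\Gamma$ takes part in the process. The absolute temperature $\teta$ and the phase parameter $\chi$ solve
\begin{align}
 \teta_t-\Delta u+\lambda_b(\chi)_t&=h_b &&\text{in }\Omega,\label{e1}\\
 \teta_t-\Delta_\Gamma u+\dn u+\lambda_\Gamma(\chi)_t&=h_\Gamma &&\text{on }\Gamma,\label{e2}\\
 \chi_t-\Delta\chi+f_b(\chi)-\delta\chi&=\lambda_b'(\chi)u &&\text{in }\Omega,\label{e3}\\
 \chi_t-\Delta_\Gamma\chi+\dn\chi+f_\Gamma(\chi)-\delta\chi&=\lambda_\Gamma'(\chi)u &&\text{on }\Gamma,\label{e4}
\end{align}
where $u=-1/\teta$. Here $\Delta_\Gamma$ is the Laplace-Beltrami operator, $\nu$ is the outer normal, $\lambda_b,\lambda_\Gamma$ describe the latent heat, and $h_b,h_\Gamma$ are heat sources. The monotone terms $f_b,f_\Gamma$ derive from convex potentials. These may be singular, as is the logarithmic potential $(1+r)\log(1+r)+(1-r)\log(1-r)$.

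The system was derived by Miranville, Rocca, Schimperna and Segatti \cite{MRSS}. Their main result, \cite[Theorem 3.4]{MRSS}, gives a unique weak solution when the initial energy is finite and, in addition, $\teta_0\in L^2$, the energy is coercive, the source has zero mean, and
\begin{equation}\label{compat}
 \dom f_\Gamma\subseteq\dom f_b,\qquad f_bf_\Gamma\ge c_s|f_b|^2-C_s\quad\text{on }\dom f_\Gamma,\quad c_s>0 .
\end{equation}
For sources in $L^2(0,T;L^{3+\epsilon})$ having a time derivative, it also gives regularization estimates for $u$ and $\chi$. An upper bound for $\teta$ is obtained there for $\teta_0\in L^{3+\epsilon}$. The removal of \eqref{compat} and of the $L^2$ assumption, and the critical case $\teta_0\in L^3$, are left open.

Domination conditions like \eqref{compat} are customary for dynamic boundary conditions (cf., e.g., \cite{CC,CGS}). Without them one resorts to variational inequalities, as was done in \cite{MZ} for the Cahn-Hilliard equation. For the Penrose-Fife system with Neumann conditions we refer to \cite{IKK,CGRS}, and especially to Schimperna, Segatti and Zelik \cite{SSZ1}. They treat $\teta_0\in H^1(\Omega)'$ with a linear latent heat, and they also ask what happens in $L^3$. In \cite{SSZ2} the same authors consider the scalar equation $\teta_t+\Delta\teta^{-1}=h$ with a different dynamic condition. They prove existence for $L^1$ data and uniqueness for more regular data, and ask whether the exponent $3$ is optimal in a bounded domain. The general theory of very fast diffusion is developed in \cite{Va,BV1}. For positive diffusion exponents in the whole space, smoothing in the critical Lebesgue space was recently obtained in \cite{BPQ}. In our case the exponent is $-1$, and the coupled system has neither a comparison principle nor a scaling invariance.

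Our contributions are the following.
\begin{enumerate}
\item Existence, uniqueness and the energy identity hold for all data of finite energy, with none of the four additional hypotheses above. The only obstruction to global existence is the exhaustion of the heat content (Theorem~\ref{t1}).
\item The regularization estimates of \cite{MRSS} hold without the inequality in \eqref{compat} and without time regularity of the source (Theorem~\ref{t2}).
\item Each solution has a waiting time before which $\teta(t)\notin L^3$ and after which $\teta(t)$ is bounded. In particular, $L^3$ data are smoothed at once. This fails in $L^q$ for every $q<3$ (Theorem~\ref{t3}).
\item For an isolated system with coercive energy, the waiting time is finite exactly when the Green potential of $\teta_0$ is bounded. Moreover, every trajectory approaches the set of steady states in the $L^1$ topology for $\teta$ (Theorem~\ref{t4}).
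\end{enumerate}

The energy estimate, the second estimate and the uniqueness argument below follow the scheme of \cite{MRSS,SSZ1}. The upper bounds for $\teta$ rest on a different tool, the function $w(t)=\int_0^t\teta^{-1}ds$. For the uncoupled equation, the homogeneity estimate of B\'enilan and Crandall \cite{BC} gives $\teta w\le2t$, so that a lower bound for $w$ is an upper bound for $\teta$. We prove an integral version of this inequality which survives the coupling, and we bound $w$ from below by means of resolvents. Integral versions of the related Aronson-B\'enilan estimate appear in \cite{BPS}. The idea of combining \cite{BC} with Green functions was used in \cite{BV2} for degenerate diffusions.

The paper is organized as follows. Section~\ref{s2} contains the assumptions and the statements on finite time intervals. These are proved in Section~\ref{s3}. Section~\ref{s4} deals with the long-time behavior.

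\section{Main assumptions and preliminary results}\label{s2}

Let $\Omega$ be smooth, bounded and connected. We endow $X:=\overline\Omega$ with the measure $dm=dx+dS$ and set $|X|:=m(X)$. Thus $L^q:=L^q(X,m)=L^q(\Omega)\times L^q(\Gamma)$, with norm $\|\cdot\|_q$. The scalar product and norm of $\cH:=L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\bar z$ is the mean of $z$ over $X$. We set
\begin{gather*}
 \cV:=\{z\in H^1(\Omega):z|_\Gamma\in H^1(\Gamma)\},\qquad
 \cW:=\{z\in H^2(\Omega):z|_\Gamma\in H^2(\Gamma)\},\\
 a(z,\zeta):=\int_\Omega\nabla z\cdot\nabla\zeta+\int_\Gamma\nabla_\Gamma z\cdot\nabla_\Gamma\zeta,\qquad a(z):=a(z,z),\qquad\|z\|_\cV^2:=a(z)+\|z\|^2 .
\end{gather*}
The form $a$ defines $\cA:\cV\to\cV'$, and a self-adjoint operator in $\cH$. The embedding $\cV\subset L^q$ is continuous for $q=6$ and compact for $q<6$. Since $\|z-\bar z\|_\cV\le c\,a(z)^{1/2}$, for each set $E$ of positive measure we have
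\begin{equation}\label{poinc}
 \|z\|_\cV\le c\big(\|z\|_{L^\infty(E)}+m(E)^{-1/6}a(z)^{1/2}\big).
\end{equation}

As $a$ is a Dirichlet form, the resolvents $R_r:=(I+r^2\cA)^{-1}$ are symmetric, preserve positivity and constants, and act on $L^1$. We write $R:=R_1$ and call $Rz$ the Green potential of $z$. The embedding $\cV\subset L^6$ implies $\|e^{-t\cA}z\|_\infty\le c(1+t^{-3/(2q)})\|z\|_q$ (see \cite[Section 2.4]{Da}). Taking the Laplace transform, we get
\begin{equation}\label{res}
 \|R_rz\|_\infty\le c_q\,r^{-3/q}\|z\|_q\qquad\text{for }q>3/2,\quad 0<r\le1 .
\end{equation}

We assume throughout that $\delta\ge0$ and that
\begin{align}
 &F_b,F_\Gamma:\RR\to[0,+\infty]\text{ are convex, lower semicontinuous, and vanish at }0,\label{A1}\\
 &\lambda_b,\lambda_\Gamma\in C^1(\RR)\text{ have Lipschitz derivatives},\label{A2}\\
 &\teta_0>0\text{ a.e.},\quad\teta_0,\ \log\teta_0\in L^1,\quad\chi_0\in\cV,\quad F(\chi_0)\in L^1,\label{A3}\\
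 &h=(h_b,h_\Gamma)\in L^2_{\rm loc}([0,\infty);\cH).\label{A4}
\end{align}
Here $F(\chi)$ means $F_b(\chi)$ in $\Omega$ and $F_\Gamma(\chi)$ on $\Gamma$, and likewise for $\lambda$ and for $f=\partial F$. Let $\Phi(z):=\frac12a(z)+\iX F(z)$ for $z\in\cV$, and $\Phi:=+\infty$ elsewhere in $\cH$. The energy is
\[
 \cE:=\iX\Big(\teta-\log\teta+\lambda(\chi)-\frac\delta2\chi^2\Big)+\Phi(\chi),
\]
so \eqref{A3} says precisely that the initial energy is finite. Since $\lambda$ grows at most quadratically, we can fix $c_0$ such that
\begin{equation}\label{Y}
 \cY:=\cE+c_0(1+\|\chi\|^2)\ge\iX\big(\teta-\log\teta+F(\chi)\big)+\frac12\|\chi\|_\cV^2\ge|X| .
\end{equation}
Constants $c$ depend on $\Omega$, on the nonlinearities and on fixed exponents, unless we say otherwise. Constants $Q$ may also depend on $h$, on the time interval, and on an upper bound for $\cY$ there.

\subsection{Energy solutions}

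We call Problem (P) the initial value problem for \eqref{e1}-\eqref{e4}, and we abbreviate
\[
 v:=1/\teta=-u,\qquad g:=h-\lambda'(\chi)\chi_t,\qquad G:=\delta\chi+\lambda'(\chi)u-\chi_t .
\]

\begin{defi}
A pair $(\teta,\chi)$ is an energy solution of Problem (P) on $[0,T]$ if
\begin{itemize}
\item $\teta:[0,T]\to L^1$ is weakly continuous, $\teta(t)>0$ a.e., $\sup_t\|\log\teta(t)\|_1<\infty$, and $u\in L^2(0,T;\cV)$;
\item $\chi\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$ and $\chi(0)=\chi_0$;
\item for all $t\in[0,T]$ and $\phi\in\cV\cap L^\infty$,
\begin{equation}\label{heat}
 \iX(\teta(t)-\teta_0)\phi+\int_0^ta(u,\phi)=\int_0^t\!\iX g\phi;
\end{equation}
\item for a.e.\ $t$ we have $G\in\partial\Phi(\chi)$, that is, $F(\chi)\in L^1$ and
\begin{equation}\label{phase}
 a(\chi,\chi-z)+\iX F(\chi)\le(G,\chi-z)+\iX F(z)\qquad\forall z\in\cV .
\end{equation}
\end{itemize}
\end{defi}

Note that $g\in L^2(0,T;L^{3/2})\subset L^2(0,T;\cV')$ and $G\in L^2(0,T;\cH)$. Every weak solution in the sense of \cite{MRSS} is an energy solution.

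\subsection{Existence, uniqueness and regularity results}

\begin{teor}\label{t1}
Assume \eqref{A1}-\eqref{A4}. Then Problem (P) has a unique energy solution, defined on a maximal interval $[0,T^*)$ with $0<T^*\le\infty$. It belongs to $C([0,T^*);L^1\times\cV)$ and satisfies
\begin{equation}\label{enid}
 \cE(t)+\int_0^t\big(a(u)+\|\chi_t\|^2\big)=\cE(0)+\int_0^t(h,1+u).
\end{equation}
If $T^*<\infty$, then
\begin{equation}\label{freeze}
 \liminf_{t\nearrow T^*}\iX\teta(t)=0 .
\end{equation}
If $\iX h\ge0$ for a.e.\ $t$, then $T^*=\infty$, and $\sup_{[0,T]}\cY$ is bounded in terms of $\cY(0)$, $T$ and $h$.
\end{teor}

\begin{osse}
Taking $\phi=1$ in \eqref{heat} gives
\[
 \iX\big(\teta(t)+\lambda(\chi(t))\big)=\mu(t):=\iX\big(\teta_0+\lambda(\chi_0)\big)+\int_0^t\!\iX h .
\]
So the alternative \eqref{freeze} does occur. For instance, if $\lambda\equiv0$, then $T^*$ is exactly the first zero of $\mu$.
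\end{osse}

For the regularity results we assume
\begin{equation}\label{hp}
 h\in L^2_{\rm loc}([0,\infty);L^p)\quad\text{for some }p\in(3,6].
\end{equation}
To recover \eqref{e3}-\eqref{e4} pointwise we use the following hypothesis. It is implied by those of \cite{MRSS}, and it does not compare the sizes of $f_b$ and $f_\Gamma$:
\begin{equation}\label{dom}
 \begin{gathered}
 \text{for }i=b,\Gamma,\ F_i\text{ is }C^1\text{ on an open interval }I_i\ni0\text{ and is }+\infty\text{ outside }\overline{I_i},\\
 |f_i|\to\infty\text{ at the finite endpoints of }I_i,\quad\text{and}\quad I_\Gamma\subseteq I_b .
 \end{gathered}
\end{equation}

\begin{teor}\label{t2}
Assume also \eqref{hp}, and let $0<\tau<T<T^*$. Then
\begin{equation}\label{reg1}
 \|u\|_{L^\infty(\tau,T;\cV)\cap H^1(\tau,T;\cH)}+\||u|+|\chi|\|_{L^\infty((\tau,T)\times X)}
 +\|\chi_t\|_{L^\infty(\tau,T;\cH)\cap L^2(\tau,T;\cV)}\le Q,
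\end{equation}
where $Q$ depends on $\tau$ too. If \eqref{dom} holds, then on $(\tau,T)\times X$ the function $\chi$ takes values in a compact subset of $I_b$, equations \eqref{e3}-\eqref{e4} hold almost everywhere, and
\begin{equation}\label{reg2}
 \|\chi\|_{L^\infty(\tau,T;\cW)}+\|f(\chi)\|_{L^\infty(\tau,T;\cH)}\le Q .
\end{equation}
\end{teor}

\begin{teor}\label{t3}
Assume \eqref{A1}-\eqref{A4} and \eqref{hp}. There is a waiting time $t_*\in[0,T^*]$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\teta\in L^\infty((\tau,T)\times X)\cap H^1(\tau,T;\cH)$ whenever $t_*<\tau<T<T^*$.
\item[\rm(b)] $\teta(t)\notin L^3$ for $0\le t<t_*$. In particular, $t_*=0$ if $\teta_0\in L^3$. More generally,
\begin{equation}\label{wait}
 t_*\le\liminf_{r\searrow0}\big(r\|R_r\teta_0\|_\infty\big)^2 .
\end{equation}
\item[\rm(c)] If $\teta_0\ge c_1|x-x_0|^{-\alpha}$ near some $x_0\in\Omega$, with $c_1>0$ and $\alpha>1$, then $t_*>0$.
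\end{itemize}
\end{teor}

\begin{osse}
By (c), instantaneous smoothing fails in $L^q$ for every $q<3$, whatever the potentials, the latent heat and the source are. Real interpolation in \eqref{res} shows that \eqref{wait} implies $t_*\le c\|\teta_0\|_{L^{3,\infty}}^2$. This agrees with the whole space solution $2(T-t)_+^{1/2}/|x|$ of \cite{Va}. We do not have a condition on $\teta_0$ alone that is both necessary and sufficient for $t_*=0$.
\end{osse}

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorem~\ref{t1}: a priori estimates}

We first justify the use of nonlinear test functions for an arbitrary energy solution. The convexity argument is that of Alt and Luckhaus \cite{AL}.

\begin{lemm}\label{chain}
Let $W:[S,T]\to L^\infty$ be Lipschitz, with values in a compact interval $I$. Let $J\in C^1((0,\infty)\times I)$ have bounded derivatives and be convex in its first variable. If $\phi:=\partial_1J(\teta,W)\in L^2(S,T;\cV)$, then $\cJ(t):=\iX J(\teta(t),W(t))$ is absolutely continuous on $[S,T]$, and
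\begin{equation}\label{cr}
 \cJ'=-a(u,\phi)+\iX g\phi+\iX\partial_2J(\teta,W)W_t .
\end{equation}
\end{lemm}

\begin{proof}
Set $\zeta:=g-\cA u\in L^2(S,T;\cV')$. By convexity and \eqref{heat}, for a.e.\ $s$ and every $t$,
\begin{equation}\label{cr1}
 \cJ(t)-\cJ(s)\ge\Big\langle\int_s^t\zeta,\phi(s)\Big\rangle+\iX\big(J(\teta(t),W(t))-J(\teta(t),W(s))\big).
\end{equation}
Take $t=s+\eta$ and divide by $\eta$. As $\eta\to0$, the right-hand side tends to that of \eqref{cr} in $L^1_{\rm loc}(S,T)$. Using both signs of $\eta$, we get \eqref{cr} in the sense of distributions. Hence $\cJ$ equals an absolutely continuous function $\tilde\cJ$ almost everywhere. Weak lower semicontinuity gives $\cJ\le\tilde\cJ$ everywhere.

Finally, average \eqref{cr1} over $s$ in a short interval with endpoint $t$. The average of the first term on the right is bounded by the product of the $L^2$ norms of $\zeta$ and $\phi$ over that interval. Shrinking the interval gives $\cJ(t)\ge\tilde\cJ(t)$.
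\end{proof}

\step{Energy estimate}
We apply the lemma with $J=J(r)$, $J(1)=1$ and $\phi=1+\max\{u,-K\}$. As $K\to\infty$, we have $J(r)\nearrow r-\log r$ and $\phi\to1+u$ in $L^2(0,T;\cV)$. Therefore
\[
 \ddt\iX(\teta-\log\teta)+a(u)=\iX g(1+u).
\]
Since $\chi_t,G\in L^2(0,T;\cH)$ and $G\in\partial\Phi(\chi)$, the function $\Phi(\chi)$ is absolutely continuous with derivative $(G,\chi_t)$, by \cite[Lemme 3.3]{Br}. Adding the two relations gives \eqref{enid}. Writing $(h,u)=(h,u-\bar u)+\bar u\iX h$, we deduce
\begin{equation}\label{Yest}
 \cY'+\frac34a(u)+\frac12\|\chi_t\|^2\le c(1+\|h\|^2)\cY+\bar u\iX h .
\end{equation}

\step{Continuity in time}
The sum of the lower semicontinuous functions $\frac12a(\chi)$ and $\iX F(\chi)$ is continuous, so each of them is continuous. Hence $\chi\in C([0,T];\cV)$. The function $\iX\log\teta$ is continuous as well. If $t_j\to t$, weak upper semicontinuity of $z\mapsto\iX\log z$ then gives
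\[
 \iX\log\cosh\Big(\frac12\log\frac{\teta(t_j)}{\teta(t)}\Big)
 =\iX\Big(\log\frac{\teta(t_j)+\teta(t)}2-\frac{\log\teta(t_j)+\log\teta(t)}2\Big)\to0 .
\]
Thus $\teta(t_j)\to\teta(t)$ in measure and weakly in $L^1$, hence strongly in $L^1$.

\step{Estimate of the hot region}
Take $\phi=\min\{1,(u+1/k)_+/\eps\}$ in Lemma~\ref{chain} and let $\eps\to0$. For $k>0$ and $s<t$ we obtain
\begin{equation}\label{hot}
 \iX(\teta(t)-k)_+\le\iX(\teta(s)-k)_++\int_s^t\!\int_{\{\teta>k\}}|g| .
\end{equation}

\subsection{Proof of Theorem~\ref{t1}: approximation and passage to the limit}\label{sapp}

For $n\ge2$, let $\gamma_n\in C^1(\RR)$ equal $-1/s$ on $[-n,-1/n]$ and be affine on the two remaining half-lines. Then
\begin{equation}\label{gam}
 \max\{n^{-2},(1+s^2)^{-1}\}\le\gamma_n'(s)\le n^2 .
\end{equation}
Define $j_n$ by $j_n(1)=1$ and $j_n'=1+\gamma_n^{-1}$. It equals $r-\log r$ on $[1/n,n]$, and
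\begin{equation}\label{jn}
 j_n(r)\ge\max\{1,|r|/2,-(n-1)r\},\qquad j_n(\gamma_n(s))\ge\log K\quad\text{if }|s|\ge K,\ 1\le K\le n .
\end{equation}
Let $F_n\nearrow F$ be the Moreau-Yosida approximations and $f_n:=F_n'$. Let $\lambda_n(0)=\lambda(0)$, with $\lambda_n'=\lambda'$ on $[-n,n]$ and $\lambda_n'$ constant on the two remaining half-lines. By truncation and density, we can choose $u_{0,n}\in\cV$ with values in $[-n,-1/n]$ such that $\teta_{0,n}:=-1/u_{0,n}\to\teta_0$ and $\log\teta_{0,n}\to\log\teta_0$ in $L^1$. With initial data $(u_{0,n},\chi_0)$ and $\teta_n:=\gamma_n(u_n)$, we solve
\begin{equation}\label{Pn}
 \teta_{n,t}+\cA u_n=g_n:=h-\lambda_n'(\chi_n)\chi_{n,t},\qquad
 \chi_{n,t}+\cA\chi_n+f_n(\chi_n)=\delta\chi_n+\lambda_n'(\chi_n)u_n .
\end{equation}

A global solution is given by Galerkin's method for $(u_n,\chi_n)$, with the eigenfunctions of $\cA$. Indeed, $\gamma_n'\ge n^{-2}$, $\lambda_n'$ is bounded and $f_n$ is Lipschitz. Testing the equations by $u_{n,t}$ and by a large multiple of $\chi_{n,t}$ therefore bounds both unknowns in $H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$, for fixed $n$. The Aubin-Lions lemma then allows us to pass to the limit. By comparison, $\cA u_n,\cA\chi_n\in L^2(0,T;\cH)$.

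\step{Uniform bounds}
Define $\cY_n$ like $\cY$, using $j_n,F_n,\lambda_n$. Testing \eqref{Pn} by $1+u_n$ and $\chi_{n,t}$ gives
\begin{equation}\label{Yn}
 \cY_n'+a(u_n)+\frac12\|\chi_{n,t}\|^2\le c\cY_n+(h,1+u_n).
\end{equation}
Fix $Y\ge\cY(0)+2$, so that $\cY_n(0)\le Y-1$ for large $n$. Put $K:=e^{2Y/|X|}$ and let $n\ge K$. As long as $\cY_n\le Y$, \eqref{jn} shows that $|u_n|\le K$ on a set of measure at least $|X|/2$. So, as in \cite[Lemma 3.2]{SSZ1}, \eqref{poinc} yields
\begin{equation}\label{uV}
 \|u_n\|_\cV^2\le Q\big(1+a(u_n)\big).
\end{equation}
The right-hand side of \eqref{Yn} is then at most $\frac12a(u_n)+Q(1+\|h\|^2)$. Choose $T_0>0$ with $Q\int_0^{T_0}(1+\|h\|^2)<1$. Then $\cY_n\le Y$ on $[0,T_0]$. On this interval, $u_n$ is bounded in $L^2(\cV)$, $\chi_n$ in $H^1(\cH)\cap L^\infty(\cV)$, $g_n$ in $L^2(L^{3/2})$, and $\teta_{n,t}$ in $L^2(\cV')$. Note that $T_0$ depends only on $Y$ and $h$, and can be taken the same for all starting times in a bounded set.

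\step{Passage to the limit}
By \eqref{gam}, for $0<\eta<T_0$,
\begin{align*}
 \int_0^{T_0-\eta}\|\arctan u_n(\cdot+\eta)-\arctan u_n\|^2
 &\le\int_0^{T_0-\eta}\big(\teta_n(\cdot+\eta)-\teta_n,\,u_n(\cdot+\eta)-u_n\big)\\
 &\le2\eta\|\teta_{n,t}\|_{L^2(\cV')}\|u_n\|_{L^2(\cV)} .
\end{align*}
Thus $\arctan u_n$ is precompact in $L^2(\cH)$ (cf.~\cite{AL,Si}). Along a subsequence, $u_n\to u$ a.e.\ and weakly in $L^2(\cV)$. Also, $\chi_n\to\chi$ weakly in $H^1(\cH)$ and strongly in $C([0,T_0];L^4)$. Where $u\ge0$ we have $\teta_n\to+\infty$, so this set is negligible by Fatou's lemma. Elsewhere $\teta_n\to\teta:=-1/u$.

Inequality \eqref{hot} holds for $\teta_n$ and $g_n$, by the same test. Since $m(\{\teta_n>k\})\le Q/k$, it gives
\[
 \sup_t\iX(\teta_n(t)-k)_+\le\iX(\teta_{0,n}-k)_++Qk^{-1/3}.
\]
The negative part of $\teta_n(t)$ tends to $0$ in $L^1$ by \eqref{jn}, uniformly in $t$. Hence the functions $\teta_n(t)$ are uniformly integrable. The first equation in \eqref{Pn} now shows that $\teta_n(t)$ converges weakly in $L^1$ for every $t$. The limit is a weakly continuous representative of $\teta$ and satisfies \eqref{heat}. The bound $\iX(\teta-\log\teta)\le Y$ holds for a.e.\ $t$ by Fatou's lemma, and then for all $t$ by lower semicontinuity.

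Finally, $G_n:=\cA\chi_n+f_n(\chi_n)\to G$ weakly in $L^2(\cH)$. For $n\ge k$ and $z\in L^2(\cV)$ we have
\[
 \int_0^{T_0}\Big(\frac12a(\chi_n)+\iX F_k(\chi_n)\Big)\le\int_0^{T_0}\big((G_n,\chi_n-z)+\Phi(z)\big).
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $G\in\partial\Phi(\chi)$ a.e. So we have an energy solution on $[0,T_0]$.

\subsection{Proof of Theorem~\ref{t1}: uniqueness and continuation}

\step{Uniqueness}
Take two solutions with the same data and denote differences by hats, with $\hat\lambda:=\lambda(\chi_1)-\lambda(\chi_2)$. Put $U:=\int_0^t\hat u$. By \eqref{heat}, $\iX(\hat\teta+\hat\lambda)\phi+a(U,\phi)=0$. We take for $\phi$ the truncation of $\hat u$ at the levels $\pm K$. Since $\hat\teta\hat u\ge0$, we can let $K\to\infty$ by monotone convergence. We add the inequality $a(\hat\chi)\le(\hat G,\hat\chi)$, which follows from \eqref{phase}. The result is
\begin{align*}
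 \iX\hat\teta\hat u+\frac12\ddt\big(a(U)+\|\hat\chi\|^2\big)+a(\hat\chi)
 &\le\delta\|\hat\chi\|^2+\iX u_1\big(\lambda'(\chi_1)\hat\chi-\hat\lambda\big)-\iX u_2\big(\lambda'(\chi_2)\hat\chi-\hat\lambda\big)\\
 &\le\delta\|\hat\chi\|^2+c\big(\|u_1\|_3+\|u_2\|_3\big)\|\hat\chi\|\,\|\hat\chi\|_6 .
\end{align*}
Young's inequality and Gronwall's lemma give $\hat\chi=0$ and $\hat\teta\hat u=0$. Hence $\hat\teta=0$.

\step{Continuation}
We now have a unique maximal solution. By the uniformity of $T_0$, if $T^*<\infty$ then $\cY$ is unbounded on $[0,T^*)$. If $\iX h\ge0$, the last term of \eqref{Yest} is nonpositive, and Gronwall's lemma proves the last assertion of the theorem.

Suppose that $T^*<\infty$ and that \eqref{freeze} fails. Then $\iX\teta\ge4\eps$ on $[0,T^*)$ for some $\eps>0$. In this paragraph $c$ may depend on the data, on $T^*$ and on $\eps$, but not on $t$. Fix $t<T^*$ and set
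\[
 N(t):=\sup_{[0,t]}\cY+\int_0^t\|\chi_t\|^2,\qquad
 D(k):=\sup_{s\le t}\iX(\teta(s)-k)_+,\qquad D_0(k):=\iX(\teta_0-k)_+ .
\]
We have $\|g\|_{L^1(0,t;L^{3/2})}\le cN(t)$ and $m(\{\teta(s)>k\})\le2D(k/2)/k$ for $s\le t$. So \eqref{hot} gives
\[
 D(k)\le D_0(k)+cN(t)\big(D(k/2)/k\big)^{1/3}\le D_0(k)+\tfrac14D(k/2)+cN(t)^{3/2}k^{-1/2}.
\]
As $D$ is bounded, we can iterate this and obtain
\[
 D(k)\le\sum_{i\ge0}4^{-i}D_0(2^{-i}k)+cN(t)^{3/2}k^{-1/2}.
\]
The sum is independent of $t$ and vanishes as $k\to\infty$. Thus $D(k)\le\eps$ for $k=cN(t)^3$, with $c$ large enough.

The set $E:=\{\teta(t)>\eps/|X|\}$ then satisfies $4\eps\le\eps+k\,m(E)+\eps$. So $m(E)\ge\eps/k$, and \eqref{poinc} yields $|\bar u|\le c(1+N^{1/2}a(u)^{1/2})$. Consequently,
\[
 \bar u\iX h\le\tfrac14a(u)+c(1+\|h\|^2)N .
\]
Inserting this in \eqref{Yest}, we find $N(t)\le c+c\int_0^t(1+\|h\|^2)N$. Hence $N$ is bounded on $[0,T^*)$, a contradiction.\qed

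\subsection{Proof of Theorem~\ref{t2}: parabolic regularization}

\step{Second estimate}
We return to \eqref{Pn} on $(0,T_0)$ and drop the index $n$ from the unknowns. The function $\delta\chi-f_n(\chi)+\lambda_n'(\chi)u$ has a time derivative in $L^2(\cV')$. By linear theory, $\chi_t\in L^2(\cV)\cap H^1(\cV')$ away from $t=0$. We test the first equation by $u_t$, and the time derivative of the second one by $\chi_t$. The terms $\lambda_n'(\chi)\chi_tu_t$ cancel. With $Z:=a(u)+\|\chi_t\|^2$, we get
\[
 \frac12Z'+\iX\frac{u_t^2}{1+u^2}+a(\chi_t)\le(h,u_t)+\delta\|\chi_t\|^2+c\|u\|_3\|\chi_t\|\,\|\chi_t\|_6 .
\]
Instead of integrating the source term by parts in time, we use \eqref{uV}:
\[
 (h,u_t)\le\frac12\iX\frac{u_t^2}{1+u^2}+\frac12\iX h^2(1+u^2)\le\frac12\iX\frac{u_t^2}{1+u^2}+Q\|h\|_3^2(1+Z).
\]
It follows that
\[
 Z'+\|\chi_t\|_\cV^2+\|(\arctan u)_t\|^2\le Q\big(1+\|h\|_3^2+\|u\|_\cV^2\big)(1+Z).
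\]
Both $Z$ and the coefficient on the right are bounded in $L^1(0,T_0)$. We multiply by $t$, apply Gronwall's lemma and let $n\to\infty$. By uniqueness, we may repeat this on finitely many overlapping intervals covering $[0,T]$. Thus
\begin{equation}\label{second}
 \big\|t\big(\|u\|_\cV^2+\|\chi_t\|^2\big)\big\|_{L^\infty(0,T)}+\int_0^Tt\big(\|\chi_t\|_\cV^2+\|(\arctan u)_t\|^2\big)\le Q .
\end{equation}

For $s\in[2,6)$, interpolation gives $t^{\sigma/2}\|\chi_t\|_s\in L^2(0,T)$ with $\sigma=\frac32-\frac3s<1$. Hence $\chi_t\in L^1(0,T;L^s)$. Since $\lambda'(\chi)\in L^\infty(0,T;L^6)$, we obtain
\begin{equation}\label{gq}
 g\in L^1(0,T;L^q)\qquad\text{for all }q<3 .
\end{equation}

Next, put $\psi:=R|G+\chi|\ge0$ and choose $z=\min\{\chi,\psi\}$ in \eqref{phase}. Since $F(z)\le F(\chi)$, we get $\|(\chi-\psi)_+\|_\cV=0$. In the same way, $\chi\ge-\psi$. By \eqref{second}, $G$ is bounded in $L^\infty(\tau,T;\cH)$. Therefore \eqref{res} and \eqref{second} give, for each $\tau>0$,
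\begin{equation}\label{gp}
 \|\chi\|_{L^\infty((\tau,T)\times X)}+\|g\|_{L^2(\tau,T;L^p)}\le Q .
\end{equation}

\step{Moser iteration}
The next lemma is a variant of the iterations in \cite{SSZ1}. We prove it directly for energy solutions.

\begin{lemm}\label{moser}
Let $y$ be either $v$ or $\teta$, and let $3<p\le6$. Suppose that $g\in L^2(S,T;L^p)$ and $y\in L^\infty(S,T;L^p)$. Then $y$ is bounded on $(S+\tau,T)\times X$ in terms of these two norms, $\tau$, $T-S$ and $\sup_{[S,T]}\cY$.
\end{lemm}

\begin{proof}
Put $\sigma=1$ if $y=v$, and $\sigma=-1$ if $y=\teta$. By \eqref{Y}, there is $K\ge1$ such that $y(t)\le K$ on at least half of $X$, for all $t$. For $q\ge p$, let $y_L:=\min\{y,L\}$ and $z:=y_L^{(q+2\sigma)/2}$. We use Lemma~\ref{chain} with $\phi=-\sigma q\,y_L^{q+\sigma}$, normalizing $J$ so that $y_L^q\le J(\teta)\le y^q$. Since $4q(q+\sigma)\ge(q+2\sigma)^2$, we get
\[
 \cJ'+a(z)\le q\iX|g|\,y_L^{q/2}z\le cq\|g\|_p\|y\|_{\beta q}^{q/2}\|z\|_6 .
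\]
Here $\beta<1$ is fixed so close to $1$ that $\frac1p+\frac1{2\beta}\le\frac56$ and $3(p-2)\ge p/\beta$. This is possible because $p>3$. By \eqref{poinc}, $\|z\|_6^2\le c(a(z)+K^{q+2})$. Letting $L\to\infty$, we obtain, for $s<t$,
\begin{equation}\label{mos}
 \|y(t)\|_q^q+\int_s^t\|y\|_{3(q+2\sigma)}^{q+2\sigma}\le C\Big(\|y(s)\|_q^q+q^2\sup_{[s,t]}\|y\|_{\beta q}^q+K^{q+2}\Big),
\end{equation}
with $C$ independent of $q$.

Let $q_j:=p\beta^{-j}$, $t_j:=S+\tau(1-2^{-j})$ and $M_j:=\max\{K,\sup_{[t_j,T]}\|y\|_{q_j}\}$. Note that $3(q_j+2\sigma)\ge q_{j+1}$. Using \eqref{mos} with $q=q_j$, we find $s\in(t_j,t_{j+1})$ such that
\[
 \|y(s)\|_{q_{j+1}}^{q_j+2\sigma}\le C^{j+1}M_j^{q_j+2},
\]
with a larger $C$. Then \eqref{mos} with $q=q_{j+1}$ on $[s,T]$ gives
\[
 M_{j+1}\le C^{(j+1)/q_j}M_j^{(q_j+2)/(q_j-2)} .
\]
Both $\sum(j+1)/q_j$ and $\prod(q_j+2)/(q_j-2)$ converge, so the sequence $M_j$ is bounded.
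\end{proof}

By \eqref{second} and \eqref{gp}, the lemma applies to $v$ on $(\tau/2,T)$. Since $u_t=(1+u^2)(\arctan u)_t$, this proves \eqref{reg1}.

\step{Estimate of the nonlinear terms}
Assume \eqref{dom}. By \eqref{reg1}, we have $|\delta\chi+\lambda'(\chi)u|\le M$ on $(\tau,T)\times X$, for some $M\le Q$. As in \cite[Corollary 3.5]{MRSS}, we compare $\chi$ with a function of time.

Suppose that $r_+:=\sup I_b$ is finite, and put $M':=M+r_+/\tau$. Choose $r_1\in(0,r_+)$ such that $f_b(r_1)\ge M'$ and either $r_1>\sup I_\Gamma$ or $f_\Gamma(r_1)\ge M'$. Let $y(t):=\max\{r_1,r_+(2-t/\tau)\}$ for $t\ge\tau$, and take $z=\min\{\chi,y\}$ in \eqref{phase}. Both in $\Omega$ and on $\Gamma$ we have $F(\chi)-F(z)\ge M'(\chi-y)_+$. Hence
\[
 \frac12\ddt\|(\chi-y)_+\|^2\le\iX(M-M'-y')(\chi-y)_+\le0 .
\]
As $\chi(\tau)\le r_+=y(\tau)$, we get $\chi\le r_1$ for $t\ge2\tau$. The left endpoint is treated symmetrically, and infinite endpoints are covered by \eqref{gp}. Renaming $\tau$, we see that $\chi$ stays in a compact subset of $I_b$ on $(\tau,T)\times X$.

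Fix now a.e.\ $t\in(\tau,T)$. Variations supported in $\Omega$ give \eqref{e3}, so $\|\Delta\chi\|_{L^2(\Omega)}\le Q$. Since $\chi|_\Gamma$ is bounded in $H^1(\Gamma)$, it follows that $\|\dn\chi\|_{L^2(\Gamma)}\le Q$ (see \cite[Theorem 4.24]{Mc}). Next, take $z=\chi+\eps(\zeta-\chi)$ with $\zeta\in\cV\cap L^\infty$. We use the convexity of $F_\Gamma$, let $\eps\searrow0$ and apply Green's formula. This gives
\[
 \int_\Gamma(G-\dn\chi)(\zeta-\chi)\le\int_\Gamma\big(\nabla_\Gamma\chi\cdot\nabla_\Gamma(\zeta-\chi)+F_\Gamma(\zeta)-F_\Gamma(\chi)\big).
\]
By truncation, this holds for all $\zeta\in H^1(\Gamma)$. The subdifferential in $L^2(\Gamma)$ of $\int_\Gamma(\frac12|\nabla_\Gamma\zeta|^2+F_\Gamma(\zeta))$ is $-\Delta_\Gamma\zeta+f_\Gamma(\zeta)$, and its norm controls the $L^2$ norm of each summand (cf.~\cite[Proposition 2.17]{Br}). So \eqref{e4} holds, and $\Delta_\Gamma\chi$ and $f_\Gamma(\chi)$ are bounded in $L^2(\Gamma)$. Elliptic regularity gives \eqref{reg2}.\qed

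\subsection{Proof of Theorem~\ref{t3}: the waiting time}

We set
\[
 w(t):=\int_0^tv\,ds,\qquad t_*:=\inf\big\{t\in(0,T^*):\essinf\nolimits_Xw(t)>0\big\},
\]
with $t_*:=T^*$ if the set is empty. The function $w$ increases with time. Equation \eqref{heat} reads
\begin{equation}\label{weq}
 \cA w(t)=\teta(t)-\teta_0-\int_0^tg ,
\end{equation}
with test functions in $\cV\cap L^\infty$. The first lemma is our substitute for the inequality $\teta w\le2t$. It requires no summability of $\teta(t_0)$ beyond $L^1$.

\begin{lemm}\label{AB}
Let $0<t_0<t<T^*$, $\ell:=t-t_0$, and let $p$ be as in \eqref{hp}. If $v\le K$ and $\iX\teta\le K$ on $[t_0,t]$, then
\[
 \iX\teta(t)^p\big(w(t)-w(t_0)\big)^{p-1}\le c(K,p)\,\ell^{p-1}\big(1+\|g\|_{L^1(t_0,t;L^p)}\big)^p .
\]
\end{lemm}

\begin{proof}
Let $W:=\eps+w-w(t_0)$, so that $\eps\le W\le W^*:=\eps+K\ell$. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=p\min\{s,L\}^{p-1}$, and put $J(r,W):=\Psi(rW)/W$. The function
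\[
 y:=\min\{\teta W,L\}=W/\max\{v,W/L\}
\]
belongs to $L^\infty(t_0,t;\cV)$. Moreover, $\partial_1J(\teta,W)=py^{p-1}$ and $\partial_2J(\teta,W)=(p-1)y^p/W^2$. So Lemma~\ref{chain} gives
\[
 \cJ'=p\,a(v,y^{p-1})+p\iX gy^{p-1}+(p-1)\iX\frac{vy^p}{W^2}.
\]
The last integrand is at most $\teta y^{p-2}$. Where $\teta W<L$ we have $\nabla v=\nabla W/y-W\nabla y/y^2$, and elsewhere $\nabla y=0$. The same holds on $\Gamma$. Therefore, by \eqref{weq} and since $\teta(t_0)\ge0$,
\[
 a(v,y^{p-1})\le\frac{p-1}{p-2}\,a(W,y^{p-2})\le\frac{p-1}{p-2}\iX\Big(\teta+\int_{t_0}^t|g|\Big)y^{p-2}.
\]
Since $\Psi(s)\ge s\min\{s,L\}^{p-1}$, we have $\cJ\ge\iX\teta y^{p-1}\ge\|y\|_p^p/W^*$. Let $B:=\max_{[t_0,t]}\cJ$ and $\Lambda:=\|g\|_{L^1(t_0,t;L^p)}$. Integration in time and H\"older's inequality yield
\[
 B\le\cJ(t_0)+c\,\ell B^{\frac{p-2}{p-1}}+c\,\ell\Lambda(W^*B)^{\frac{p-2}p}+c\,\Lambda(W^*B)^{\frac{p-1}p},
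\]
with $c=c(K,p)$. By Young's inequality,
\[
 B\le2\cJ(t_0)+c\big(\ell^{p-1}+(\ell\Lambda)^{p/2}(W^*)^{p/2-1}+\Lambda^p(W^*)^{p-1}\big).
\]
Now $\cJ(t_0)\le p\iX\teta(t_0)\min\{\eps\teta(t_0),L\}^{p-1}$, which tends to $0$ with $\eps$ by dominated convergence. We conclude by letting $\eps\to0$ and then $L\to\infty$.
\end{proof}

The second lemma provides upper bounds for $w$.

\begin{lemm}\label{wup}
Let $0<t<T^*$, $q\in[2,3)$ and $0\le\psi\in\cV$. Put $z:=(w(t)-\psi)_+$ and $E:=\{z>0\}$. If $m(E)\le|X|/2$ and $a(\psi,z)+\iX\teta_0z\ge0$, then
\begin{equation}\label{stamp}
 \|z\|_6^2\le c\,\omega(t)\,m(E)^{\frac53-\frac2q},\qquad\omega(t):=t+\|g\|_{L^1(0,t;L^q)}^2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $z(s):=(w(s)-\psi)_+$ and $\rho:=\int_0^t|g|$. For $0<\tau\le s<s'\le t$, the increment $d:=z(s')-z(s)$ satisfies $0\le d\le1_E\int_s^{s'}v$. By \eqref{reg1} it is bounded, so it is a test function for \eqref{weq} at time $s'$. It vanishes where $w(s')\le\psi$. Hence
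\[
 a(w(s')-\psi,d)=a(z(s'),d)\ge\tfrac12a(z(s'))-\tfrac12a(z(s)).
\]
On $[\tau,t]$, $v$ is bounded and $\teta$ is uniformly continuous in $L^1$. Since $\teta v=1$, it follows that $\iX\teta(s')d\le(s'-s)(m(E)+o(1))$, uniformly as $s'-s\to0$. We sum over finer and finer partitions of $[\tau,t]$. Then we let $\tau\to0$, noting that $z(\tau)\searrow0$ and $z(\tau)\to0$ in $\cV$. We obtain
\[
 \frac12a(z)+a(\psi,z)+\iX\teta_0z\le t\,m(E)+\iX\rho z\le t\,m(E)+\|\rho\|_q\|z\|_6\,m(E)^{\frac56-\frac1q}.
\]
By \eqref{poinc}, $\|z\|_6^2\le c\,a(z)$, and \eqref{stamp} follows.
\end{proof}

By \eqref{gq}, $\omega(t)\to0$ as $t\to0$. We shall use Stampacchia's lemma \cite[Lemma II.B.1]{KS} in the following form. Let $\varphi\ge0$ be nonincreasing on $[k_0,k_1]$, and suppose that $\varphi(k')\le A(k'-k)^{-\sigma}\varphi(k)^\beta$ for $k<k'$, where $\sigma>0$ and $\beta>1$. Then $\varphi(k_0+d)=0$ for $d=c\,(A\varphi(k_0)^{\beta-1})^{1/\sigma}$, provided $k_0+d\le k_1$.

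Take $q=2$ and constants $\psi=k\ge2\overline{w(t)}$ in Lemma~\ref{wup}. Then $\varphi(k):=m(\{w(t)>k\})$ satisfies $(k'-k)^2\varphi(k')^{1/3}\le c\,\omega(t)\varphi(k)^{2/3}$. Thus
\begin{equation}\label{wsmall}
 \|w(t)\|_\infty\le2\overline{w(t)}+c\,\omega(t)^{1/2}\to0\qquad\text{as }t\to0 .
\end{equation}

\step{Proof of (a)}
Pick $t_1\in(t_*,\tau)$, so that $w(t_1)\ge\kappa$ for some $\kappa>0$. By \eqref{wsmall}, there is $t_0\in(0,t_1)$ with $w(t_0)\le\kappa/2$. Then Lemma~\ref{AB}, \eqref{reg1} and \eqref{gp} give $\teta\in L^\infty(t_1,T;L^p)$. By Lemma~\ref{moser}, $\teta$ is bounded on $(\tau,T)\times X$. Finally, $\teta_t=\teta^2u_t\in L^2(\tau,T;\cH)$.

\step{Proof of (b)}
By \eqref{res} and the density of $L^\infty$ in $L^3$,
\begin{equation}\label{van}
 r\|R_rz\|_\infty\to0\quad\text{as }r\to0,\quad\text{uniformly for $z$ in compact subsets of }L^3 .
\end{equation}
Fix $t\in(0,T^*)$. Since $\chi\in C([0,t];\cV)$, the function $\int_0^sg=\int_0^sh+\lambda(\chi_0)-\lambda(\chi(s))$ is continuous in $s$ with values in $L^3$. Hence
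\[
 \eps_r:=\sup_{s\le t}r\Big\|R_r\Big(\teta_0+\int_0^sg\Big)\Big\|_\infty\le r\|R_r\teta_0\|_\infty+o(1)\qquad\text{as }r\to0 .
\]
Let $r$ be such that $\eps_r<\infty$. Testing \eqref{weq} by $R_r\phi$, with $\phi\in L^\infty$, gives
\[
 w(s)=R_rw(s)+r^2R_r\Big(\teta(s)-\teta_0-\int_0^sg\Big).
\]
As $w$ increases with time, the function $P:=w(t)+r\eps_r$ satisfies
\[
 P\ge R_rw(s)+r^2R_r\teta(s)\qquad\text{a.e., for every }s\le t .
\]
In particular, $R_r\teta(s)\le P/r^2$. Applying $R_r$ to $2\le k\teta+v/k$, for all rational $k>0$, shows that $(R_r\teta)(R_rv)\ge1$. So $R_rv(s)\ge r^2/P$, and then $P\ge R_rw(t)\ge tr^2/P$. In other words,
\[
 w(t)\ge r\big(\sqrt t-\eps_r\big)\qquad\text{a.e.\ in }X .
\]
This proves \eqref{wait}. By \eqref{van}, $t_*=0$ if $\teta_0\in L^3$. If $\teta(t_0)\in L^3$, we restart the solution at $t_0$ and find $\essinf(w(t)-w(t_0))>0$ for all $t>t_0$. Thus $t_*\le t_0$.

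\step{Proof of (c)}
We may suppose that $x_0=0$ and $\alpha\in(1,2)$. Let $B\Subset\Omega$ be a ball centered at $0$, with $m(B)\le|X|/2$, on which $\teta_0\ge c_1|x|^{-\alpha}$. Put $\kappa:=2-\alpha\in(0,1)$ and $\psi_k:=k|x|^\kappa\in\cV$, for $k\in[c_1/4,c_1/2]$. Then $\Delta\psi_k=k\kappa(\kappa+1)|x|^{-\alpha}\le\teta_0$ in $B$.

By \eqref{wsmall}, for small $t$ the sets $E_k:=\{w(t)>\psi_k\}$ lie in a smaller concentric ball. So Lemma~\ref{wup} applies. Since $\int_E|x|^{6\kappa}\ge c\,m(E)^{2\kappa+1}$ for $E\subset B$, it gives
\[
 (k'-k)^2\,m(E_{k'})^{\frac{2\kappa+1}3}\le c\,\omega(t)\,m(E_k)^{\frac53-\frac2q}\qquad\text{for }k<k' .
\]
As $\kappa<1$, we can choose $q<3$ so that the exponent on the right is the larger one. Stampacchia's lemma then gives $w(t)\le\frac{c_1}2|x|^\kappa$ for small $t$. Hence $\essinf w(t)=0$ for such $t$, and $t_*>0$.\qed

\section{Long-time behavior}\label{s4}

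We now take $h=0$, so that $T^*=\infty$ and $\mu$ is constant. As in \cite{MRSS}, we assume that the energy is coercive:
\begin{equation}\label{coerc}
 \cE\ge c_\cV\|\chi\|_\cV^2-c\qquad\text{for all pairs }(\teta,\chi),\text{ with }c_\cV>0 .
\end{equation}
This holds, for example, if $F_b$ has a bounded domain. The $\omega$-limit sets were described in \cite[Theorem 5.1]{MRSS} for $\teta_0\in L^{3+\epsilon}$. Remark 5.3 of that paper doubts that uniform bounds hold below $L^3$, and raises the possibility that $\teta$ concentrates as $t\to\infty$. We show that concentration never occurs, and that the threshold for eventual boundedness is $3/2$.

\begin{teor}\label{t4}
Assume \eqref{A1}-\eqref{A3} and \eqref{coerc}, and let $h=0$.
\begin{itemize}
\item[\rm(a)] The trajectory is precompact in $L^1\times\cV$. If $(\teta_\infty,\chi_\infty)$ is a limit point as $t\to\infty$, then $\teta_\infty$ is a positive constant, and
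\[
 \delta\chi_\infty-\lambda'(\chi_\infty)/\teta_\infty\in\partial\Phi(\chi_\infty),\qquad\iX\big(\teta_\infty+\lambda(\chi_\infty)\big)=\mu .
\]
\item[\rm(b)] The following are equivalent:
\[
 {\rm(i)}\ R\teta_0\in L^\infty;\qquad{\rm(ii)}\ t_*<\infty;\qquad{\rm(iii)}\ \teta\in L^\infty((t_1,\infty)\times X)\text{ for some }t_1 .
\]
They hold if $\teta_0\in L^q$ with $q>3/2$, and they fail for some $\teta_0\in L^{3/2}$.
\end{itemize}
\end{teor}

\begin{proof}
Here $C$ denotes constants which may depend on the initial data but not on time. By \eqref{enid} and \eqref{coerc},
\begin{equation}\label{diss}
 \sup_{t\ge0}\cY+\int_0^\infty\big(a(u)+\|\chi_t\|^2\big)\le C .
\end{equation}
Hence \eqref{reg1} and \eqref{gp} hold with $p=4$, uniformly on the intervals $(t,t+1)$ with $t\ge1$.

\step{Proof of (a)}
Choose $K$ so that $\teta(t)\le K$ on at least half of $X$ for all $t$, and let $k\ge2K$. Applying \eqref{poinc} to $(1/K-v)_+$, we get $m(\{\teta>k\})^{1/6}\le Ca(u)^{1/2}$. Thus
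\[
 \int_{\{\teta>k\}}|g|\le\|g\|_{6/5}\,m(\{\teta>k\})^{1/6}\le C\|\chi_t\|\,a(u)^{1/2}.
\]
By \eqref{diss}, the right-hand side is integrable over $(0,\infty)$. So the last term in \eqref{hot} is small for large $s$, uniformly in $t>s$ and $k\ge2K$. Since $\teta([0,s])$ is compact in $L^1$, the family $\{\teta(t)\}_{t\ge0}$ is uniformly integrable.

For $t\ge1$, $v(t)$ is bounded in $\cV$, hence precompact in measure. Its limit points are positive a.e.\ by Fatou's lemma. So $\teta(t)$ is precompact in $L^1$ by Vitali's theorem. Next, $G$ is bounded in $\cH$ for $t\ge1$. Therefore \eqref{phase} gives $a(\chi(t)-\chi(s))\le C\|\chi(t)-\chi(s)\|$ for $s,t\ge1$, and $\chi(t)$ is precompact in $\cV$.

Let $(\teta(t_j),\chi(t_j))\to(\teta_\infty,\chi_\infty)$ with $t_j\to\infty$. Choose $s_j\in(t_j,t_j+1)$ at which \eqref{phase} holds and $a(u(s_j))+\|\chi_t(s_j)\|^2\to0$. By \eqref{heat}, \eqref{diss} and precompactness, $(\teta(s_j),\chi(s_j))$ has the same limit. Hence $u(s_j)$ tends in $\cV$ to the constant $-1/\teta_\infty$. We conclude by the closedness of $\partial\Phi$ and the conservation of $\mu$.

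\step{Proof of (b)}
Let $0\le t_0<t$, $W:=w(t)-w(t_0)$ and $e:=\teta+\lambda(\chi)$. By \eqref{weq}, $\cA W=e(t)-e(t_0)$. Let $\zeta$ solve $\cA\zeta=W-\overline W$ with zero mean. Then $\zeta=R(W-\overline W+\zeta)$, so that $\|\zeta\|_\infty\le c\|W-\overline W\|$ by \eqref{res}. Testing by $\zeta$ gives $\|W-\overline W\|\le c\|e(t)-e(t_0)\|_1\le C$. Moreover,
\[
 W-\overline W=R\big(e(t)-e(t_0)\big)+R(W-\overline W),
\]
and $\lambda(\chi)$ is bounded in $L^3$. Using \eqref{res} again, and Jensen's inequality $\bar v\ge1/\bar\teta$, we obtain
\begin{equation}\label{pot}
 \big\|W-\overline W-R\teta(t)+R\teta(t_0)\big\|_\infty\le C,\qquad\overline W\ge\kappa(t-t_0),
\end{equation}
with $\kappa>0$ independent of $t_0$ and $t$.

Take first $t_0=0$. If (i) holds, then $w(t)\ge\kappa t-C-\|R\teta_0\|_\infty$. This is positive for large $t$, and (ii) follows. If (iii) holds, then for large $t$ we have $0\le R\teta_0\le R\teta(t)+\overline{w(t)}+C$, which gives (i).

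Assume (ii), and fix $t_2>\max\{t_*,1\}$. Then $\teta(t_2)\in L^4$. Suppose that $\|\teta(t_0)\|_4\le\Theta$ for some $t_0\ge1$ and $\Theta\ge1$. Interpolation with the $L^1$ bound gives
\[
 \|R\teta(t_0)\|_\infty\le c\|\teta(t_0)\|\le C\Theta^{2/3}.
\]
By \eqref{pot}, there is $C_1\ge1$ such that $w(t_0+\ell)-w(t_0)\ge\kappa\ell/2$ for all $\ell\ge\ell_0:=C_1\Theta^{2/3}$. Since $\|g\|_{L^1(t_0,t_0+\ell;L^4)}\le C\ell$, Lemma~\ref{AB} yields
\[
 \|\teta(t_0+\ell)\|_4\le C_2\ell\qquad\text{for }\ell\ge\ell_0 .
\]
The constants $C_1,C_2$ do not depend on $t_0$ or $\Theta$. So we can fix $\Theta\ge\|\teta(t_2)\|_4$ so large that $2C_2\ell_0\le\Theta$. Then the bound $\|\teta\|_4\le\Theta$ propagates from $t_0$ to $[t_0+\ell_0,t_0+2\ell_0]$. By induction, it holds for all $t\ge t_2+\ell_0$. Lemma~\ref{moser} now gives (iii).

Finally, (i) holds for $\teta_0\in L^q$ with $q>3/2$, by \eqref{res}. For the counterexample, suppose $0\in\Omega$ and let $B\Subset\Omega$ be a small ball centered at $0$. Take
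\[
 \teta_0:=1+1_B\,|x|^{-2}\big|\log|x|\big|^{-1}\in L^{3/2}.
\]
If $R\teta_0$ were bounded, then so would be $-\Delta R\teta_0-\teta_0$ in $B$. Thus $R\teta_0$ would differ from the Newtonian potential of $1_B\teta_0$ by a function that is bounded near $0$. But that potential tends to $+\infty$ at $0$. Hence (i) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.W.~Alt and S.~Luckhaus, {\sl Quasilinear elliptic-parabolic differential equations}, Math.~Z., {\bf 183} (1983), 311--341.

\bibitem{BC} Ph.~B\'enilan and M.G.~Crandall, {\sl Regularizing effects of homogeneous evolution equations}, in ``Contributions to Analysis and Geometry'', Johns Hopkins Univ.\ Press, Baltimore, 1981, 23--39.

\bibitem{BPS} G.~Bevilacqua, B.~Perthame, and M.~Schmidtchen, {\sl The Aronson-B\'enilan estimate in Lebesgue spaces}, Ann.\ Inst.\ H.~Poincar\'e C Anal.\ Non Lin\'eaire, {\bf 40} (2023), 259--286.

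\bibitem{BV1} M.~Bonforte and J.L.~V\'azquez, {\sl Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations}, Adv.\ Math., {\bf 223} (2010), 529--578.

\bibitem{BV2} M.~Bonforte and J.L.~V\'azquez, {\sl A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch.\ Ration.\ Mech.\ Anal., {\bf 218} (2015), 317--362.

\bibitem{BPQ} M.-E.-M.~Boudaoud, A.~de Pablo, and F.~Quir\'os, {\sl Fractional very fast diffusion equations in Lebesgue spaces: well-posedness and smoothing effects}, arXiv:2609.12703 (2026).

\bibitem{Br} H.~Br\'ezis, ``Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{CC} L.~Calatroni and P.~Colli, {\sl Global solution to the Allen-Cahn equation with singular potentials and dynamic boundary conditions}, Nonlinear Anal., {\bf 79} (2013), 12--27.

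\bibitem{CGRS} P.~Colli, G.~Gilardi, E.~Rocca, and G.~Schimperna, {\sl On a Penrose-Fife phase-field model with nonhomogeneous Neumann boundary conditions for the temperature}, Differential Integral Equations, {\bf 17} (2004), 511--534.

\bibitem{CGS} P.~Colli, G.~Gilardi, and J.~Sprekels, {\sl On the Cahn-Hilliard equation with dynamic boundary conditions and a dominating boundary potential}, J.~Math.\ Anal.\ Appl., {\bf 419} (2014), 972--994.

\bibitem{Da} E.B.~Davies, ``Heat Kernels and Spectral Theory'', Cambridge Univ.\ Press, Cambridge, 1989.

\bibitem{IKK} A.~Ito, N.~Kenmochi, and M.~Kubo, {\sl Non-isothermal phase transition models with Neumann boundary conditions}, Nonlinear Anal., {\bf 53} (2003), 977--996.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, ``An Introduction to Variational Inequalities and Their Applications'', Academic Press, New York, 1980.

\bibitem{Mc} W.~McLean, ``Strongly Elliptic Systems and Boundary Integral Equations'', Cambridge Univ.\ Press, Cambridge, 2000.

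\bibitem{MRSS} A.~Miranville, E.~Rocca, G.~Schimperna, and A.~Segatti, {\sl The Penrose-Fife phase-field model with coupled dynamic boundary conditions}, Discrete Contin.\ Dyn.\ Syst., {\bf 34} (2014), 4259--4290. Statement numbers refer to arXiv:1301.5563.

\bibitem{MZ} A.~Miranville and S.~Zelik, {\sl The Cahn-Hilliard equation with singular potentials and dynamic boundary conditions}, Discrete Contin.\ Dyn.\ Syst., {\bf 28} (2010), 275--310.

\bibitem{PF} O.~Penrose and P.C.~Fife, {\sl Thermodynamically consistent models of phase-field type for the kinetics of phase transitions}, Phys.~D, {\bf 43} (1990), 44--62.

\bibitem{SSZ1} G.~Schimperna, A.~Segatti, and S.~Zelik, {\sl Asymptotic uniform boundedness of energy solutions to the Penrose-Fife model}, J.~Evol.\ Equ., {\bf 12} (2012), 863--890.

\bibitem{SSZ2} G.~Schimperna, A.~Segatti, and S.~Zelik, {\sl On a singular heat equation with dynamic boundary conditions}, arXiv:1302.5026 (2013).

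\bibitem{Si} J.~Simon, {\sl Compact sets in the space $L^p(0,T;B)$}, Ann.\ Mat.\ Pura Appl.\ (4), {\bf 146} (1987), 65--96.

\bibitem{Va} J.L.~V\'azquez, ``Smoothing and Decay Estimates for Nonlinear Diffusion Equations'', Oxford Univ.\ Press, Oxford, 2006.

\end{thebibliography}
\end{document}
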